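# Rational order chaotic maps in every dimension: invariant measure, entropy and a dimension-free spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the rational order chaotic maps of Jafarizadeh, Foroutan and Ahadpour to any finite or countable number of strongly coupled sites. With the correct branch probabilities the product Cauchy law is invariant, and the entropies produced and consumed have closed forms. Our main result is that the transition operator has a spectral gap on the whole of $L^2$, with a bound independent of the number of sites. For the original family this holds for every real $\beta>1$ whenever neither degree divides the other. For a single uncoupled map we obtain a gap for all but finitely many algebraic $\beta>1$.

**PACS numbers:** 05.45.Ra, 05.45.Jn

## 1 Introduction

Several hierarchies of chaotic maps with an explicit invariant density have been built from $\tan(N\arctan x)$ [1,2]. The rational order maps of Ref. [1] compose one such map with a random inverse branch of another. That paper assigns them a Cauchy measure and an entropy of the form "production minus consumption", and it asks for versions in higher dimensions. It does not prove ergodicity.

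The building blocks are finite Blaschke products, whose invariant measures and entropies are classical [3]. Later work gives their resonances, analogues on the two-torus, and entropy and mixing results for random compositions [4,5]. Exponential mixing is also known for classes of holomorphic correspondences [6], for weakly coupled lattices, and for certain strongly coupled ones [7]. These rates concern regular observables. For a deterministic map such a restriction is unavoidable, because its Koopman operator is an isometry of $L^2$.

A spectral gap on $L^2$ is a stronger property, and it is delicate when each point has finitely many images. The closest results are the following.

- Margulis, and Gabber and Galil, obtained a gap for affine maps of the torus [8].
- DeWitt and Dolgopyat [9] obtained one for random volume preserving diffeomorphisms of a fixed manifold. They assume coexpansion on average in both time directions, together with an ergodicity hypothesis.
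- On the circle, gaps are known for dense Möbius groups with algebraic entries [10,11].

Here we show that coupling rational order maps creates an $L^2$ gap that is uniform in the dimension (Theorem 1). We assume nothing about arithmetic, ergodicity or the signs of the Lyapunov exponents. The new ingredient is a one-site inequality valid at every frequency scale (Lemma 1). We apply it at each site with the scale set by the frequencies of all the other sites. Theorem 2 treats a single site and relies on Ref. [11]. We also correct the branch probabilities and the entropy formula of Ref. [1].

Section 2 defines the maps. Sections 3 and 4 give the invariant measure and the entropy, by standard arguments. Section 5 contains the two theorems. Lemma 1 is proved in Appendix A, and the facts we need about Möbius groups are proved in Appendix B.

## 2 Hierarchy of coupled rational order maps

Identify $\mathbb R\cup\{\infty\}$ with $\mathbb T=\mathbb R/\mathbb Z$ by $x=\tan\pi\theta$. Lebesgue measure on $\mathbb T$ is then the standard Cauchy law, and addition in $\mathbb T$ becomes $x\oplus x'=(x+x')/(1-xx')$. Derivatives are taken in the coordinate $\theta$ unless we say otherwise.

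For $j=1,2$, integers $N_j\ge2$ and real $b_j>0$, put

$$g_j(x)=\frac1{s_j}\tan\big(N_j\arctan (b_jx)\big),\qquad r_j=\frac{1-b_j}{1+b_j},\qquad s_j=\frac{1-r_j^{N_j}}{1+r_j^{N_j}}. \tag{2-1}$$

The family of Ref. [1] is the case $b_1=b_2=\beta^{-1/2}$. Its variable is $x/\sqrt\beta$ and its parameters are $a_j=s_j\sqrt\beta$.

One **step** is the random transition

$$y\longmapsto g_1(x),\qquad x\in g_2^{-1}(y)\ \text{ chosen with probability }\ \frac1{g_2'(x)} . \tag{2-2}$$

Successive values of $x$ satisfy $g_2(x_{n+1})=g_1(x_n)$, which is the rational order relation. The definitions below apply to any two smooth, orientation preserving coverings $g_1,g_2$ of $\mathbb T$ that preserve Lebesgue measure.

Let $\sigma_j$ be the circle diffeomorphism that moves each point to the next point in its $g_j$-fibre. We distinguish two types.

- **Type I:** $\sigma_1$ and $\sigma_2$ do not commute. Set $m=1$ and $\tau_j=\sigma_j$.
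- **Type II:** they commute. Set $m=2$, and define diffeomorphisms $\tau_1,\tau_2$ by $\tau_1g_2=g_2\sigma_1$ and $\tau_2g_1=g_1\sigma_2$.

In both cases let $\Gamma$ be the group generated by $\tau_1$ and $\tau_2$.

For the maps (2-1), $\sigma_j$ is the hyperbolic rotation by $2\pi/N_j$ about the point $i/b_j$ of the upper half-plane. Type II therefore means $b_1=b_2$. In that case $\tau_1$ rotates by $2\pi N_2/N_1$ about $i/s_2$, and $\tau_2$ rotates by $2\pi N_1/N_2$ about $i/s_1$. Thus $\tau_1,\tau_2$ are always rotations, of orders $p,q$, with centres at hyperbolic distance $\log c$:

| | $(p,q)$ | $c$ |
|---|---|---|
| Type I | $(N_1,N_2)$ | $\max(b_1/b_2,\ b_2/b_1)$ |
| Type II | $(N_1,N_2)/\gcd(N_1,N_2)$ | $\max(s_1/s_2,\ s_2/s_1)$ |

Now let $V$ be a finite or countable set of sites. A **$\kappa$-coupling** is an integer matrix $L=(L_{vw})_{v,w\in V}$ with the following properties.

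1. Each row has finitely many nonzero entries, and at least two.
2. $\sum_v|L_{vw}|\le\kappa$ for every $w$.
3. $L^{\mathsf T}$ is injective on finitely supported integer vectors. For finite $V$ this means $\det L\ne0$.

The matrix acts linearly on $\mathbb T^V$. For example, $y_v\mapsto y_v\oplus y_{v+1}$ is a $2$-coupling on $\mathbb Z$ and on every ring of odd length at least three.

One **round** of the coupled map consists of $m$ steps, performed independently at each site, followed by $L$.

## 3 Invariant measure

In the variable $z=e^{2\pi i\theta}$, the maps (2-1) read

$$g_j(z)=M_{r_j^{N_j}}^{-1}\big(M_{r_j}(z)^{N_j}\big),\qquad M_r(z)=\frac{z+r}{1+rz}. \tag{3-1}$$

This is a Blaschke product fixing $0$. Its positive powers have mean zero on the circle, so it preserves Lebesgue measure. Equivalently, the weights in (2-2) sum to one. They are the Clark weights of $g_2$ [12].

Suppose that $y$ is uniform and that the branch $x$ is chosen with probability $w(x)$. Then $x$ has density $w(x)g_2'(x)$. Hence the weights (2-2) are the only ones, up to null sets, for which $x$ is again Cauchy distributed.

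The constants $P_k$ of Ref. [1] are the averages of these weights over $y$. Constant weights preserve the Cauchy law only if the analytic function $g_2'$ is constant. By (4-1) below, this forces $b_2=1$.

Property 3 says that $L$ sends nontrivial characters to nontrivial characters, so $L$ preserves Haar measure. Therefore **the product Cauchy measure is invariant for the coupled map**.

All norms below are $L^2$ norms for this measure, and $L_0^2$ denotes the functions of mean zero. The operators $U_jf=f\circ g_j$ and $U_Lf=f\circ L$ are isometries. The transition operators of one step, of $m$ steps at one site, of $m$ steps at all sites, and of one round are

$$Q=U_2^*U_1,\qquad W=Q^m,\qquad \mathbf W=W^{\otimes V},\qquad P=\mathbf W\,U_L . \tag{3-2}$$

## 4 Kolmogorov–Sinai entropy and Lyapunov exponents

We have $\int\log|M_r'|\,d\theta=\log(1-r^2)$. The chain rule in (3-1) and invariance of the measure give

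$$h_j:=\int\log g_j'\,d\theta=\log\frac{N_j(1-r_j^2)}{1-r_j^{2N_j}} . \tag{4-1}$$

Let $|V|=d<\infty$. The possible paths during one round form a compact manifold $\mathcal Z$. Their initial and final points define coverings $\pi_0,\pi_1:\mathcal Z\to\mathbb T^d$. The conditional entropies of the path, given its final point and given its initial point, are respectively

$$H_1=md\,h_1+\log|\det L|,\qquad H_2=md\,h_2 .$$

These are the entropies produced and consumed in a round. Let $h_{KS}$ be the entropy of the stationary sequence of paths.

**Proposition 1.** *Suppose that the chain is mixing, as it is under either theorem of Section 5. Then its Lyapunov exponents satisfy*

$$\lambda_1+\dots+\lambda_d=H_1-H_2 . \tag{4-2}$$

*If they are all negative or all positive, then $h_{KS}=\max(H_1,H_2)$.*

*Proof.* The right side of (4-2) is the mean logarithmic Jacobian of a round.

Suppose that all exponents are negative. Choose $\ell$ so that the derivative $D_\ell$ along $\ell$ rounds satisfies $\mathbb E\log\|D_\ell\|=-2\varepsilon<0$. Take a finite partition of $\mathcal Z$ that separates the points of each $\pi_0$-fibre. Make it so fine that two orbits visiting the same atoms for $\ell$ rounds have their distance multiplied by at most $e^{\varepsilon}\|D_\ell\|$.

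By the ergodic theorem, the atoms visited at negative times almost surely determine the orbit at negative times. So the partition generates, and its entropy given the past is $H_2$. This exceeds $H_1$ by (4-2). For positive exponents, reverse time. ∎

For one uncoupled step the same calculation gives the mean Lyapunov exponent $h_1-h_2$. This is the difference that Ref. [1] calls the Kolmogorov–Sinai entropy. It is negative in that family when $N_1<N_2$.

## 5 Spectral gap

We use the following condition on a single site.

> **(E)** Every orbit of $\Gamma$ is dense in $\mathbb T$, and for every $x\in\mathbb T$ some $\gamma\in\Gamma$ has $\gamma'(x)>1$.

**Theorem 1.** *Let $g_1,g_2$ be smooth Lebesgue preserving coverings that satisfy (E). For each $\kappa$ there is $\rho<1$, depending only on $g_1,g_2$ and $\kappa$, such that*

$$\|P^nf\|\le\rho^{\lfloor n/2\rfloor}\|f\|\qquad(f\in L^2_0,\ n\ge0) \tag{5-1}$$

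*for every set of sites and every $\kappa$-coupling. The maps (2-1) satisfy (E) whenever*

$$p,q\ge2,\qquad 1<c<c_*:=\cot\frac{\pi}{2p}\,\cot\frac{\pi}{2q}. \tag{5-2}$$

*In particular, (5-1) holds for the family of Ref. [1] for every real $\beta>1$, provided neither of $N_1,N_2$ divides the other.*

The last two assertions are proved in Appendix B. The first rests on an inequality for one site. For $f\in L^2(\mathbb T)$ and $R\ge0$ put

$$A_R(f)=\sum_{0<|k|\le R}\frac{k^2}{R^2}|\hat f(k)|^2,\qquad B_R(f)=\sum_{|k|>R}|\hat f(k)|^2 .$$

**Lemma 1.** *Assume (E). For every $\eta>0$ there is $C_\eta$ such that, for all $f$ and all $R\ge0$,*

$$A_R(f)\le\eta\,B_R(f)+C_\eta\big(\|f\|^2-\|Wf\|^2\big). \tag{5-3}$$

*The same holds with $W^*$ in place of $W$.*

The proof is in Appendix A. The lemma says that a function whose norm is almost preserved has little energy near any single scale.

*Proof of (5-1).* By density we may work with functions of finitely many sites. This class is preserved by $\mathbf W$, $\mathbf W^*$ and $U_L$.

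Put $K=2\kappa$. For a finitely supported $k\in\mathbb Z^V$ let

$$R_v(k)=K\max_{w\ne v}|k_w| .$$

Call $k$ *peaked* if $|k_v|>R_v(k)$ for some $v$. Such a $v$ is unique. Call the other nonzero vectors *flat*. Let $\Pi$ and $\Pi'$ be the Fourier projections onto peaked and flat vectors, so that $\Pi+\Pi'=1$ on $L_0^2$.

*Step 1: the coupling sends peaked vectors to flat ones.* The operator $U_L$ sends the character $k$ to $L^{\mathsf T}k$. If $k$ is peaked at $v$, then

$$|(L^{\mathsf T}k)_w-L_{vw}k_v|\le\kappa|k_v|/K=|k_v|/2\qquad\text{for all }w .$$

By property 1, at least two entries of $L^{\mathsf T}k$ have modulus at least $|k_v|/2$. By property 2, none exceeds $\kappa|k_v|=K|k_v|/2$. So $L^{\mathsf T}k$ is flat, and

$$\Pi\,U_L\,\Pi=0 . \tag{5-4}$$

*Step 2: flat components lose norm.* Let $T_v$ be $W^*W$ acting at site $v$. Put $D=\sum_v(1-T_v)$, summing over the sites on which $f$ depends.

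Fix $v$ and the frequencies $k_w$ for $w\ne v$. Apply (5-3) in the variable $v$ with $R=R_v(k)$, which does not depend on $k_v$. Then sum over the fixed frequencies and over $v$.

The $B$-terms add up to $\|\Pi f\|^2$, because a peaked vector has exactly one peak. This is why the number of sites does not enter. If $k$ is flat and $|k_v|$ is its largest entry, then $R_v(k)/K\le|k_v|\le R_v(k)$. So the $A$-terms add up to at least $K^{-2}\|\Pi'f\|^2$. Taking $\eta=1/(16K^2)$ gives

$$\|\Pi'f\|^2\le\tfrac1{16}\|f\|^2+C_0\langle Df,f\rangle ,\qquad C_0=\max(1,K^2C_\eta). \tag{5-5}$$

Split $f=f_1+f_2$ by the spectral projections of $D$ onto $[0,1]$ and $(1,\infty)$. Use (5-5) for $f_1$ and the bound $\|\Pi'f_2\|\le\|f_2\|$. This yields

$$\|\Pi'f\|^2\le\tfrac18\|f\|^2+2C_0\langle\min(D,1)f,f\rangle .$$

The $T_v$ commute and lie between $0$ and $1$, so $\mathbf W^*\mathbf W=\prod_vT_v\le e^{-D}$. Also $\min(t,1)\le2(1-e^{-t})$ for $t\ge0$. Hence

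$$\|\Pi'f\|^2\le\tfrac18\|f\|^2+4C_0\big(\|f\|^2-\|\mathbf Wf\|^2\big). \tag{5-6}$$

The same argument applies to $\mathbf W^*$.

*Step 3: conclusion.* Let $f\in L_0^2$ have norm one. Put $\phi=\mathbf Wf$, $\psi=U_L\phi$ and $\delta=1-\|\mathbf W\psi\|^2$. Then

$$1-\delta\le\|\psi\|^2=\|\phi\|^2\le1,\qquad \|\psi\|^2-\|\mathbf W\psi\|^2\le\delta .$$

Since $\|\mathbf W^*\phi\|\ge\langle\mathbf W^*\phi,f\rangle=\|\phi\|^2$, we also have $\|\phi\|^2-\|\mathbf W^*\phi\|^2\le\delta$. By (5-6), both $\|\Pi'\phi\|^2$ and $\|\Pi'\psi\|^2$ are at most $\frac18+4C_0\delta$. By (5-4), $\|\Pi\psi\|\le\|\Pi'\phi\|$. Therefore

$$1-\delta\le\|\Pi\psi\|^2+\|\Pi'\psi\|^2\le\tfrac14+8C_0\delta .$$

So $\mathbf WU_L\mathbf W$ has norm at most $\rho=\big(1-3/(4+32C_0)\big)^{1/2}$ on $L_0^2$. Since $P^2=\mathbf WU_L\mathbf WU_L$, (5-1) follows. ∎

By the Markov property, any square integrable function of the whole past has correlation at most $\rho^{\lfloor n/2\rfloor}$ with any square integrable function of the future from round $n$ on. Moreover $1-P$ is invertible on $L_0^2$, so every $L^2$ observable satisfies the central limit theorem, possibly with zero variance [13].

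Two examples of type I show the range of the theorem.

- For $N_1=3$, $N_2=2$, $b_2=1$ and $1<b_1<\sqrt3$, the branches are chosen by fair coins.
- For $N_1=N_2=3$, $b_2=1/b_1$ and $1<b_1<\sqrt3$, we have $h_1=h_2$. The site map has zero mean Lyapunov exponent.

Both nonlinearity and branching are needed. If $b_1=b_2=1$, a character whose frequency is divisible by $N_2^{mn}$ keeps its norm under $P^n$. If $b_1=b_2$ and $N_2$ divides $N_1$, then (2-2) is deterministic and $P$ is an isometry. There is no gap in either case.

We now turn to a single site, where we need an arithmetic assumption.

**Theorem 2.** *Consider the maps (2-1) under condition (5-2). If $c$ is algebraic and $\Gamma$ is not discrete, then $W$ has norm $\rho_1<1$ on $L^2_0(\mathbb T)$. Consequently $\|P\|_{L_0^2}\le\rho_1$ for every $V$, even if $L$ is replaced by an arbitrary measure preserving map.*

*For the family of Ref. [1], with neither degree dividing the other, this covers all but finitely many algebraic $\beta>1$. For $\{N_1,N_2\}=\{2,3\}$ it covers every rational $\beta>1$.*

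*Proof.* We use the following case of Corollary C of Ref. [11]. Let $\Gamma<PSL_2(\mathbb R)$ be dense with algebraic entries, and let $\pi(\gamma^{-1})f=\sqrt{\gamma'}\,f\circ\gamma$ on $L^2(\mathbb T)$. For each neighbourhood of the identity there are a finitely supported symmetric probability $\nu$ on $\Gamma$, carried by that neighbourhood, and a finite dimensional subspace $Y$, such that $\|\pi(\nu)f\|\le\frac12\|f\|$ for $f\perp Y$.

Our group is non-elementary by (E). It is not discrete, so it is dense. After a rescaling of $x$, its generators rotate about $i$ and $ic$ through rational multiples of $\pi$, so its entries are algebraic. Choose the neighbourhood so that $|\sqrt{\gamma'}-1|\le\frac14$ on it.

Suppose that unit vectors $f_n\in L_0^2$ satisfy $\|Wf_n\|\to1$. Letting $\eta\to0$ in Lemma 1 shows that $f_n\to0$ weakly. Let $S$ be the operator of Appendix A and put $\phi_n=Sf_n$. Then $\phi_n\to0$ weakly and $\|\phi_n\|\to1$. By (A-1), $\|\phi_n\circ\gamma-\phi_n\|\to0$ for each $\gamma\in\Gamma$.

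Almost invariance gives $\liminf\|\pi(\nu)\phi_n\|\ge\frac34$. Weak convergence gives $\limsup\|\pi(\nu)\phi_n\|\le\frac12$. This contradiction proves $\rho_1<1$.

The operator $W$ preserves the splitting $\mathbb C\oplus L_0^2$, so its tensor powers also have norm $\rho_1$ on functions of mean zero. Composing with an isometry keeps this bound. The statements about $\beta$ are proved in Appendix B. ∎

The chain $x_n$ of Ref. [1], with the weights (2-2), has $n$-step operator $U_1Q^{n-1}U_2^*$. It therefore has the same gap.

## 6 Conclusion

Rational order maps extend to all dimensions with an explicit invariant measure and an explicit entropy balance. Their branching has an effect that no deterministic map can have: exact knowledge of the present becomes exponentially useless for predicting any square integrable function of the distant future. The rate is independent of the size of the system.

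We have not estimated $\rho$ numerically, and we have not treated $c\ge c_*$. For a single site, we also leave open the transcendental values of $c$ and those for which $\Gamma$ is discrete.

## Appendix A

We prove Lemma 1. Exchanging $g_1$ and $g_2$ replaces $W$ by $W^*$ and leaves $\Gamma$ unchanged, so it suffices to treat $W$. We may assume that $R\ge1$ and that $f$ has mean zero. Put $\delta=\|f\|^2-\|Wf\|^2$. Constants $C$ depend only on $g_1,g_2$, and any further dependence is shown by a subscript.

*Step 1: an almost invariant function.* Let $S=U_1$ in type I and $S=Q$ in type II. Put $\phi=Sf$. We claim that

$$\|f-S^*\phi\|^2\le\delta,\qquad \|\phi\circ\gamma-\phi\|^2\le C_\gamma\,\delta\quad(\gamma\in\Gamma). \tag{A-1}$$

The first bound follows from $0\le1-S^*S\le1$ and $\|Sf\|\ge\|Wf\|$. For the second, note that $U_2U_2^*$ is an orthogonal projection, so

$$\|U_1f-U_2Qf\|^2=\|f\|^2-\|Qf\|^2 .$$

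In type I, $\phi$ is $\sigma_1$-invariant and lies within $\sqrt\delta$ of the $\sigma_2$-invariant function $U_2Qf$.

In type II, apply this identity to $f$ and to $\phi$. It shows that $U_2\phi$ lies within $\sqrt\delta$ of a $\sigma_1$-invariant function, and that $U_1\phi$ lies within $\sqrt\delta$ of a $\sigma_2$-invariant function. Moreover

$$U_2(\phi\circ\tau_1)=(U_2\phi)\circ\sigma_1,\qquad U_1(\phi\circ\tau_2)=(U_1\phi)\circ\sigma_2 .$$

Composition with a diffeomorphism is bounded on $L^2$. So in both types (A-1) holds for $\tau_1$ and $\tau_2$, and then for every word in them.

*Step 2: magnifying small arcs.* We claim that there is a finite cover $\mathcal J$ of $\mathbb T$ by open arcs with the following property. For each $J\in\mathcal J$ and each arc $I$ of length $1/n$, with $n\ge2$, some $\gamma\in\Gamma$ satisfies

$$\gamma(J)\subset I,\qquad C^{-1}\le n\gamma'\le C\ \text{ on }J,\qquad|\gamma''|\le C\gamma'\ \text{ on }J . \tag{A-2}$$

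This is Sullivan's expansion argument [14]. Write $B(x,\varepsilon)$ for the arc of radius $\varepsilon$ about $x$. By (E) and compactness there are $\lambda>1$, $\varepsilon>0$ and a finite subset of $\Gamma$ such that, for each $x$, one of its elements has derivative at least $\lambda$ on $B(x,\varepsilon)$.

Start from the centre $x_0$ of $I$. Choose such elements $\alpha_0,\alpha_1,\dots$ successively, with $x_{l+1}=\alpha_l(x_l)$. Then $\alpha_l^{-1}$ maps $B(x_{l+1},\varepsilon)$ into $B(x_l,\varepsilon)$ with derivative at most $1/\lambda$. By the chain rule, $\gamma_l=\alpha_0^{-1}\cdots\alpha_{l-1}^{-1}$ satisfies

$$|\gamma_l''/\gamma_l'|\le C\sum_{t\ge0}\lambda^{-t}\quad\text{on }B(x_l,\varepsilon).$$

Take the first $l$ for which $\gamma_l(B(x_l,\varepsilon))\subset I$. Bounded distortion and the minimality of $l$ show that $\gamma_l'$ is comparable to $1/n$ on that arc.

Now cover $\mathbb T$ by finitely many arcs of radius $\varepsilon/2$. One of them lies in $B(x_l,\varepsilon)$. Since orbits are dense, every point has a neighbourhood $J$ that can be mapped into each of these arcs by some element of $\Gamma$. Choose a finite subcover $\mathcal J$. Only finitely many elements are involved, and composing $\gamma_l$ with the appropriate one gives (A-2).

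*Step 3: comparing two scales.* Define the energy near the scale $R$ by

$$E_R(\phi)=\sum_{k\ne0}\min\Big(\frac{|k|}R,\frac R{|k|}\Big)^2|\hat\phi(k)|^2 .$$

We claim that, for every integer $n\ge2$,

$$E_R(\phi)\le C\,E_{nR}(\phi)+C_n\delta . \tag{A-3}$$

It is essential that the first constant does not depend on $n$.

Write $\phi=\phi_0+\phi_1'$. Here $\phi_0$ contains the modes with $|k|\le nR$, and $\phi_1$ is the mean zero primitive of the rest. Divide $\mathbb T$ into $n$ equal arcs. By Parseval's identity, one of them, $I$, satisfies

$$\int_I\Big(\frac{|\phi_0'|^2}{(nR)^2}+(nR)^2|\phi_1|^2\Big)\le\frac Cn\,E_{nR}(\phi). \tag{A-4}$$

For $J\in\mathcal J$ take $\gamma$ from (A-2). On $J$ we have $\phi=u_0+u_1'+u_2$, where

$$u_0=\phi_0\circ\gamma,\qquad u_1=\frac{\phi_1\circ\gamma}{\gamma'},\qquad u_2=\frac{\gamma''}{\gamma'}\,u_1+(\phi-\phi\circ\gamma).$$

A change of variables gives

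$$\int_J|u_0'|^2\le\frac Cn\int_I|\phi_0'|^2,\qquad\int_J|u_1|^2\le Cn^3\int_I|\phi_1|^2 .$$

For fixed $n$ only finitely many $\gamma$ are used. So (A-1), (A-4) and $R\ge1$ imply

$$\int_J\big(R^{-2}|u_0'|^2+R^2|u_1|^2+|u_2|^2\big)\le C\,E_{nR}(\phi)+C_n\delta . \tag{A-5}$$

To join these local bounds, choose $a>0$ so that every closed arc of radius $a$ lies in some $J\in\mathcal J$. Put $\chi(t)=(a-|t|)_+^2$ and $\zeta_R(t)=R\chi'(Rt)$. Direct integration gives

$$|\hat\zeta_R(k)|=\frac{4(a\omega-\sin a\omega)}{\omega^2},\qquad\omega=\frac{2\pi|k|}R .$$

This is comparable to $\min(\omega,1/\omega)$, so $E_R(\phi)\le C\|\zeta_R*\phi\|^2$. At points whose closed $a$-neighbourhood lies in $J$,

$$\zeta_R*\phi=\chi(R\,\cdot)*u_0'+\zeta_R'*u_1+\zeta_R*u_2 .$$

The three kernels are measures supported in $[-a,a]$, with total variations at most $C/R$, $CR$ and $C$. Young's inequality and (A-5), summed over $\mathcal J$, prove (A-3).

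*Step 4: averaging over scales.* The operators $U_j$ and

$$U_j^*f(y)=\sum_{g_j(x)=y}\frac{f(x)}{g_j'(x)}$$

preserve the mean and are bounded on the Sobolev space $H^1$. By duality they are bounded on $H^{-1}$. Splitting a function at frequency $R$ therefore shows that $S$ and $S^*$ increase $E_R$ by at most a constant factor, uniformly in $R$. Together with (A-1) and (A-3), this gives

$$A_R(f)\le E_R(f)\le C\,E_R(\phi)+2\delta\le C\,E_{nR}(f)+C_n\delta .$$

Summing geometric series gives $\sum_{l\ge1}E_{2^lR}(f)\le3\big(A_R(f)+B_R(f)\big)$. Averaging over $n=2,4,\dots,2^\ell$, we obtain

$$A_R(f)\le\frac{3C}\ell\big(A_R(f)+B_R(f)\big)+C_\ell\,\delta .$$

Taking $\ell$ large proves (5-3). ∎

## Appendix B

Assume (5-2). Rescale $x$, and exchange the indices if necessary, so that $\tau_1$ has order $p$ and centre $i$, while $\tau_2$ has order $q$ and centre $ic$.

*Expansion.* The powers of $\tau_1$ preserve $dx/(1+x^2)$ and shift $\arctan x$ by all multiples of $\pi/p$. The powers of $\tau_2$ preserve $c\,dx/(c^2+x^2)$ and shift $\arctan(x/c)$ by all multiples of $\pi/q$. The ratio of the two metrics,

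$$G(x)=\frac{c(1+x^2)}{c^2+x^2},$$

is strictly increasing in $|x|\in[0,\infty]$. Measure lengths in their geometric mean. Then $\tau_1^l$ has derivative $\big(G(\tau_1^lx)/G(x)\big)^{1/2}$, and $\tau_2^l$ has derivative $\big(G(x)/G(\tau_2^lx)\big)^{1/2}$.

Every $\tau_1$-orbit has a point of modulus at least $\cot(\pi/2p)$. So a power of $\tau_1$ expands at $x$ whenever $|x|<\cot(\pi/2p)$. Every $\tau_2$-orbit has a point of modulus at most $c\tan(\pi/2q)$. So a power of $\tau_2$ expands at $x$ whenever $|x|>c\tan(\pi/2q)$.

Since $c<c_*$, these two regions cover the circle. By compactness the expansion is uniform. Iterating it, we find for each $x$ elements $\gamma_n\in\Gamma$ with $\gamma_n'(x)\to\infty$, and this conclusion holds in any smooth metric.

*Dense orbits.* In the disc model, $\gamma_n'(x)$ is the Poisson kernel at $(\gamma_n^{-1}(0),x)$. Hence $\gamma_n^{-1}(0)\to x$. Along a subsequence, $\gamma_n^{-1}(y)\to x$ for all boundary points $y$ with at most one exception. Since $\tau_1y\ne y$, every orbit has $x$ in its closure. This proves (E).

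*The family of Ref. [1].* For $\beta>1$ write $\beta^{-1/2}=\tanh t$, so that $s_j=\tanh N_jt$. If neither degree divides the other, then $p,q\ge2$ and $p\ne q$. Say $p<q$. Strict concavity of $\tanh$ gives $1<c<q/p$. Since $\tan u<4u/\pi$ on $(0,\pi/4)$, we have

$$c_*\ge\cot\frac\pi{2q}>\frac q2\ge\frac qp .$$

So (5-2) holds, and $c$ stays in the interval $(1,q/p)$, away from $c_*$.

*Discrete values.* Consider the hyperbolic triangle with base $[i,ic]$ and base angles $\pi/p$ and $\pi/q$. It exists because $c<c_*$. Its third angle $\vartheta$ satisfies

$$\cos\vartheta=\frac{c+c^{-1}}2\,\sin\frac\pi p\,\sin\frac\pi q-\cos\frac\pi p\,\cos\frac\pi q . \tag{B-1}$$

The rotation by $2\vartheta$ about the third vertex belongs to $\Gamma$, and together with $\tau_1$ it generates $\Gamma$. If $\Gamma$ is discrete, this rotation has some finite order $n$. Then $\Gamma$ is generated by $\tau_1$ and the rotation $X$ by $2\pi/n$ about that vertex.

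Jørgensen's inequality for discrete non-elementary groups [15] states that

$$|\operatorname{tr}^2X-4|+|\operatorname{tr}[X,\tau_1]-2|\ge1 .$$

For $1<c<q/p$ the third vertex stays in a compact set. The left side therefore tends to zero uniformly as $n\to\infty$, so $n$ is bounded. By (B-1), only finitely many $c$ in this interval give a discrete group. Since $c$ is a nonconstant rational function of $\beta$ with rational coefficients, only finitely many algebraic $\beta>1$ are excluded.

Finally let $\{N_1,N_2\}=\{2,3\}$ and let $\beta>1$ be rational. By (B-1),

$$2\cos2\vartheta=\tfrac34(c+c^{-1})^2-2 .$$

This is a rational number in $(1,2)$, so it is not an algebraic integer. The rotation by $2\vartheta$ therefore has infinite order, and $\Gamma$ is not discrete. ∎
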